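\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\ker}{\operatorname{Ker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}

\title{Homology and $K$-theory of Cantor minimal systems \\
over aspherical manifolds
\thanks{2020 Mathematics Subject Classification:
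37B05, 22A22, 46L80, 55S10}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For actions of the fundamental group of a closed aspherical $N$-manifold $M$
on Cantor sets,
we determine when the natural homomorphisms $\Phi_i:H_i\to K_i$ ($i=0,1$)
from groupoid homology to $K$-theory are injective.
Assume that the group embeds coarsely into a Hilbert space.
It is shown that $\Phi_i$ is injective for all free minimal actions
if and only if $N-i\leq3$, or $N-i=4$ and $M$ is pin$^c$,
or $N-i=5$ and $M$ is spin$^c$.
In the remaining cases,
injectivity fails for every countable group containing $\pi_1(M)$.
In particular, for $\Z^N$,
$\Phi_0$ is always injective exactly when $N\leq5$,
$\Phi_1$ is always injective exactly when $N\leq6$, and
the range of $\Phi_1$ is always a direct summand exactly when $N\leq4$.
This answers three questions of Matui.
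\end{abstract}

\section{Introduction}

An \'etale groupoid $G$ on a Cantor set has two basic invariants,
the homology groups $H_*(G)$ and the $K$-groups of $C^*_r(G)$.
In low degrees they are linked by the comparison maps
\[
\Phi_0:H_0(G)\to K_0(C^*_r(G)),\qquad\Phi_1:H_1(G)\to K_1(C^*_r(G))
\]
of H. Matui \cite{M1} (see \cite{BDGW} for $\Phi_1$ in general).
When $G$ is principal, minimal and almost finite,
the main theorems of \cite{M1} give their injectivity a dynamical meaning.
For $\Phi_0$ it says that two clopen sets
which are unitarily equivalent in $C^*_r(G)$
are already equivalent under the topological full group $[[G]]$.
For $\Phi_1$ it says that an element of $[[G]]$
whose unitary is homotopic to $1$ is a product of elements of finite order.
It was asked in \cite[Sections 3.1 and 7.3]{M1}
whether $\Phi_0$ is injective, at least for free minimal actions of $\Z^N$,
whether $\Phi_1$ is injective, and
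whether the range of $\Phi_1$ is a direct summand.

Since then, E. Glasner and C. Liu \cite{GL} have shown that
all free Cantor actions of countably infinite amenable groups are almost finite.
The HK conjecture of \cite{M2},
which predicted that $K$-theory is the direct sum of the homology groups,
has been disproved \cite{Sc,D}.
Recently Matui \cite{M3} proposed the injectivity of $\Phi_0$ and $\Phi_1$
as a weaker form of that conjecture,
and verified it for various poly-$\Z$ groups of small Hirsch length.

In the present paper we settle this problem
for the fundamental group $\Gamma$ of a closed aspherical $N$-manifold $M$,
provided that $\Gamma$ embeds coarsely into a Hilbert space.
This class contains all poly-$\Z$ groups and
the fundamental groups of all closed hyperbolic manifolds.
The answer depends only on $N$ and two characteristic classes of $M$.
Namely, $\Phi_i$ is injective for all free minimal actions of $\Gamma$
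if and only if $N-i\leq3$,
or $N-i=4$ and the integral Stiefel-Whitney class $W_3$ vanishes,
or $N-i=5$ and both $w_1$ and $W_3$ vanish
(Theorem \ref{inj}, \ref{noninj}).
An odd prime $p$ occurs as the order of an element of $\ker\Phi_i$
exactly when $N-i\geq2p+2$.
The negative half needs no hypothesis on $\Gamma$ and
holds for every countable group containing $\Gamma$.
Thus injectivity of $\Phi_0$ fails for every countable group containing $\Z^6$,
and already for a poly-$\Z$ group of Hirsch length four.
For $\Z^N$ the three questions above have positive answers
exactly up to $N=5$, $6$ and $4$, respectively (Corollary \ref{ZN}).

The main ingredient is a realization theorem (Theorem \ref{realize}).
It says that the cohomology of a bundle of finite complexes over $M$ embeds,
up to degree $N$,
into the cohomology of the suspension of a free minimal action.
Its proof uses neither F\o lner sets nor subgroups of small index,
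and nothing about the metric geometry of $M$.
We replace each simplex of the fibre by the full shift on its vertices,
and use the fact that a full shift has the cohomology of a point below degree $N$.

The use of the Atiyah-Hirzebruch spectral sequence for Cantor systems
goes back to \cite{FH}; see also \cite{GHK,SB} and,
for general groupoids, \cite{PY}.
Torsion phenomena separating $K$-theory from homology were found
for flat manifolds in \cite{D} and
for a four-dimensional substitution tiling in \cite{LRT}.
The classes on which we evaluate the differentials in large dimensions
are modelled on those of \cite{AH2}.
Forcing minimality by writing patterns at sparse markers is a classical device;
see \cite{FT,GTWZ} for general groups.

We should also say what is not done here.
Our positive results concern aspherical manifold groups only, and
we do not compute the kernels exactly.
Nor do we address the problem
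whether every free minimal Cantor action of an amenable group
is orbit equivalent to a $\Z$-action,
which to our knowledge remains open.

The plan of the paper is as follows.
Section 2 fixes notation and recalls the comparison maps.
In Section 3 we identify them with edge maps of a spectral sequence
(Proposition \ref{edge}) and
express its first differentials by Steenrod operations (Lemma \ref{theta}).
Section 4, which is independent of Section 3,
is devoted to the realization theorem.
In Section 5 we prove the main theorems and
draw consequences for topological full groups (Corollary \ref{dyn}).

\section{Preliminaries}

Let $\Delta$ be a countable group with neutral element $e$.
By a $\Delta$-space we mean a compact, metrizable, totally disconnected space $X$
on which $\Delta$ acts by homeomorphisms.
We write $G=\Delta\ltimes X$ for the transformation groupoid and
follow the notation of \cite{M1}.
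Thus $C^*_r(G)=C(X)\rtimes_r\Delta$, with implementing unitaries $u_\gamma$,
and $H_k(G)=H_k(\Delta,C(X,\Z))$ is the homology of
the complex $(C_c(G^{(k)},\Z),\delta_k)$.
The map $\Phi_0$ is induced by the inclusion $C(X)\subset C^*_r(G)$.

For $C^*$-algebras $D\subset A$,
let $\Cone(D,A)$ be the mapping cone of the inclusion.
A partial isometry $v\in A$ with $v^*v,vv^*\in D$ has
a class $[v]\in K_0(\Cone(D,A))$.
These classes are additive under orthogonal sums, and
$[vv']=[v]+[v']$ when $v^*v=v'v'^*$ (\cite{P}).
Regarding the characteristic function of a compact open $G$-set
as a partial isometry, we therefore get a homomorphism
\[
\kappa:C_c(G,\Z)/\Ima\delta_2\to K_0(\Cone(C(X),C^*_r(G))).
\]
Since $K_1(C(X))=0$, the group $K_1(C^*_r(G))$ is the kernel of
the map from the right-hand side to $K_0(C(X))$.
The restriction of $\kappa$ to $H_1(G)$ takes values in this kernel,
and it is $\Phi_1$.
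It sends the index of an element of $[[G]]$ to the class of its unitary,
and so it agrees with the map of \cite[Corollary 7.15]{M1}
when $G$ is almost finite.
Both $\Phi_0$ and $\Phi_1$ are natural with respect to
the inclusion $\Gamma\ltimes X\subset\Delta\ltimes X$
for a subgroup $\Gamma\subset\Delta$.

Throughout the paper,
$M$ is a closed, connected, smooth, aspherical manifold of dimension $N\geq1$,
$\tilde M$ is its universal cover and $\Gamma=\pi_1(M)$.
The group $\Gamma$ is infinite and torsion free.
Cohomology of spaces means \v Cech cohomology.
A $\Gamma$-module is regarded as a local system on any space over $M$.
For an abelian group $A$, we write $A^w$ for $A$ twisted by
the orientation character $w:\Gamma\to\{\pm1\}$.
We let $\beta$ and $\beta^w$ denote
the Bockstein maps with values in $\Z$- and $\Z^w$-cohomology, and
a bar denotes reduction modulo the prime under consideration.
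Let $w_j$ be the Stiefel-Whitney classes of $M$, and put
\[
W_1=\beta^w(1)\in H^1(M;\Z^w),\qquad W_3=\beta(w_2)\in H^3(M;\Z).
\]
Their reductions are $w_1$ and $\Sq^1w_2$.
The manifold $M$ is pin$^c$ if and only if $W_3=0$, and
is spin$^c$ if and only if $W_1=0$ and $W_3=0$.

The suspension of a $\Gamma$-space $X$ is
the space $\Omega(X)=(X\times\tilde M)/\Gamma$ over $M$.
As the fibres are totally disconnected,
$H^q(\Omega(X);\Lambda)=H^q(\Gamma,C(X,\Lambda))$
for any $\Gamma$-module $\Lambda$.
Poincar\'e duality then gives an isomorphism, natural in $X$,
\begin{equation}\label{PD}
H^{N-k}(\Omega(X);A^w)\cong H_k(\Gamma,C(X,A)).
\end{equation}

\section{A spectral sequence for the comparison maps}

In this section $X$ is a $\Gamma$-space,
$G=\Gamma\ltimes X$ and $\Omega=\Omega(X)$.

\subsection{Edge maps}

Embed $M$ in $\R^m$ with $m>N$ even.
Let $\bar O$ be a compact tubular neighborhood with interior $O$,
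and fix a triangulation of $\bar O$.
We identify $O$ with the normal bundle $\nu$ and
write $\tilde O$ for its universal cover.
For a separable $\Gamma$-$C^*$-algebra $A$,
let $I(A)$ be the algebra of $C_0$-sections of
the flat bundle $(A\times\tilde O)/\Gamma\to O$.
It is Morita equivalent to $C_0(\tilde O,A)\rtimes\Gamma$,
and the Dirac operator of $\tilde O$ defines a homomorphism
\[
\alpha_A:K_*(I(A))\to K_*(A\rtimes_r\Gamma).
\]
We use the following standard facts (\cite{K,BCH}).
\begin{enumerate}
\item $\alpha_A$ is natural in $A$, and is compatible with
suspensions and equivariant Morita equivalences.
\item For an open ball $O'\subset O$, the composition of
$K_*(A)\cong K_*(C_0(O',A))\to K_*(I(A))$ with $\alpha_A$ is
the map induced by $A\subset A\rtimes_r\Gamma$.
\item Under Poincar\'e duality,
$\alpha_A$ is the Baum-Connes assembly map with coefficients in $A$.
Hence it is injective if $\Gamma$ embeds coarsely into a Hilbert space
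(\cite{STY}), and bijective if $\Gamma$ is amenable (\cite{HK}).
\end{enumerate}

For a $\Gamma$-module $\Lambda$, let $C_k(\Lambda)$ be
the group of simplicial cochains $C^{m-k}(\bar O,\partial\bar O;\Lambda)$,
with differential $\partial$.
The homology of this complex is $H_c^{m-k}(O;\Lambda)\cong H_k(\Gamma,\Lambda)$.
Let $I_k(A)\subset I(A)$ be the ideal of sections
vanishing on all simplices of dimension less than $m-k$.
Then $I_k(A)/I_{k-1}(A)$ is a direct sum of copies of $C_0(\R^{m-k},A)$,
its $K_{k+j}$-group is $C_k(K_j(A))$, and
the boundary maps between consecutive subquotients are $\partial$.
Suppose $K_1(A)=0$.
Then $K_0(I_1(A))=H_0(\Gamma,K_0(A))$, and
$K_1(I_1(A))$ is the group of cycles in $C_1(K_0(A))$.
Boundaries vanish in $K_1(I_2(A))$.
So the inclusion $I_1(A)\subset I(A)$ induces the edge maps
\[
\ep_i^A:H_i(\Gamma,K_0(A))\to K_i(I(A))\qquad(i=0,1).
\]
When $A=C(X)$, we drop $A$ from $\alpha_A$ and $\ep_i^A$.

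\begin{prop}\label{edge}
We have $\alpha\circ\ep_0=\Phi_0$ and $\alpha\circ\ep_1=\pm\Phi_1$.
\end{prop}
\begin{proof}
The first equality is (2) above.
We reduce the second one to degree zero.
Let $A=\K(\ell^2\Gamma)\otimes C(X)$,
where $\Gamma$ acts on the first factor by $\Ad\lambda$,
and let $D=C_0(\Gamma)\otimes C(X)\subset A$ and $B=\Cone(D,A)$.
There is an equivariant extension $0\to SA\to B\to D\to0$.
The map $K_0(D)=\Z[\Gamma]\otimes C(X,\Z)\to K_0(A)=C(X,\Z)$ is surjective.
Hence $K_1(B)=0$ and $R=K_0(B)$ is its kernel.
By the bar resolution, $H_0(\Gamma,R)\cong C_c(G,\Z)/\Ima\delta_2$,
where $(e-\gamma^{-1})\otimes1_U$ corresponds to $1_{\{\gamma\}\times U}$,
and the connecting map $H_1(G)\to H_0(\Gamma,R)$ is, up to sign, the inclusion.

There is an isomorphism $A\rtimes_r\Gamma\to\K\otimes C^*_r(G)$
which sends $e_{\gamma,\eta}\otimes f$
to $e_{\gamma,\eta}\otimes u_\gamma^*fu_\eta$ and
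the implementing unitaries to $\lambda_\gamma\otimes1$.
It carries $D\rtimes\Gamma$ onto $\K\otimes C(X)$.
The element $(e-\gamma^{-1})\otimes1_U\in R$ is the class of
the partial isometry $e_{\gamma^{-1},e}\otimes1_U$,
whose image is $e_{\gamma^{-1},e}\otimes u_\gamma1_U$.
Thus (2) shows that $\alpha_B\circ\ep_0^B$ corresponds to $\kappa$.
By (1), it remains to check that
\[
K_1(I_1(A))=K_0(I_1(SA))\to K_0(I_1(B))=H_0(\Gamma,R)
\]
is the connecting map up to sign.

Let $z\in C_1(K_0(A))$ be a cycle and
let $z'\in C_1(K_0(D))$ be a lift, so that $\partial z'\in C_0(R)$.
Write $\bar I=I_1/I_0$ and
consider the ideal $J=I_0(B)+I_1(SA)$ of $I_1(B)$.
We have
\[
I_1(B)/J=\bar I(D),\qquad J/I_0(SA)=I_0(D)\oplus\bar I(SA).
\]
Let $c\in K_0(J)$ be the index of $z'\in K_1(\bar I(D))$.
Its image in $K_0(J/I_0(SA))$ is $(\partial z',\pm z)$.
Since $K_0(I_0(SA))=0$, this image determines $c$.
Hence $c$ is the sum of the images of
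$\partial z'\in K_0(I_0(B))$ and $\pm z\in K_0(I_1(SA))$.
As $c$ vanishes in $K_0(I_1(B))$, the claim follows.
\end{proof}

\subsection{The first differentials}

For a compact metrizable space $Z$ over $M$,
let $\nu_Z$ be the total space of the pull-back of $\nu$.
Multiplication by the twisted Thom class $t$ is an isomorphism
from $H^q(Z;\Z^w)$ to $H_c^{q+m-N}(\nu_Z;\Z)$.
For a prime $p$, let $P^1$ be the first Steenrod power
($P^1=\Sq^2$ if $p=2$), and define
\[
\theta_p:H^q(Z;\Z^w)\to H^{q+2p-1}(Z;\Z^w),\qquad
\theta_p(x)t=\beta P^1(\overline{xt}).
\]
This operation commutes with maps over $M$, and $p\theta_p=0$.
If $Z\to M$ is constant, then $\theta_p(x)=\pm\beta P^1\bar x$.

\begin{lem}\label{theta}
Let $x\in H^q(Z;\Z^w)$.
\begin{enumerate}
\item If $q\leq1$, then $\theta_2(x)=W_3x$.
If $q=2$, then $\theta_2(x)=W_1x^2+W_3x$.
\item If $q\leq2$ and $p$ is odd, then $\theta_p(x)=0$.
\end{enumerate}
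\end{lem}
\begin{proof}
(1) The reduction of $\beta^w$ is $\Sq^1+w_1$, and so $\Sq^1\bar x=w_1\bar x$.
Also $\Sq^1\bar t=w_1\bar t$ and
$\Sq^2\bar t=w_2(\nu)\bar t=(w_2+w_1^2)\bar t$.
By the Cartan formula,
\[
\Sq^2(\bar x\bar t)
=\bigl(\Sq^2\bar x+w_1^2\bar x+(w_2+w_1^2)\bar x\bigr)\bar t
=(\Sq^2\bar x+w_2\bar x)\bar t.
\]
Bockstein maps commute, up to sign,
with multiplication by (twisted) integral classes.
Hence $\theta_2(x)=\beta^w(\Sq^2\bar x)+W_3x$.
Now $\Sq^2\bar x$ is zero for $q\leq1$, and
is the reduction of $x^2\in H^4(Z;\Z)$ for $q=2$.

(2) Pull-back to the double cover of $Z$ defined by $w$
is injective on $p$-torsion, and so we may assume that $\nu_Z$ is oriented.
Then $P^1\bar t$ is $\bar t$ times a polynomial in the Pontryagin classes,
and $P^1\bar x$ is $0$ or $\bar x^p$.
Thus $P^1(\bar x\bar t)$ is the reduction of an integral class.
\end{proof}

We have $I(C(X))=C_0(\nu_\Omega)$.
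Assign to each simplex of the universal cover of $\bar O$,
equivariantly, a finite clopen partition of $X$
refining the partitions of its faces.
Collapsing the atoms over each point,
and collapsing everything over $\partial\bar O$ to a single point,
we obtain a finite CW complex.
The one-point compactification of $\nu_\Omega$ is
the inverse limit of these complexes,
and the ideals $I_k(C(X))$ correspond to their skeleta.
Therefore the spectral sequence of these ideals is
a direct limit of Atiyah-Hirzebruch spectral sequences.
Through the Thom isomorphism we write its $E_2$-term as $H^q(\Omega;\Z^w)$,
$0\leq q\leq N$.
The differential $d_r$ raises $q$ by $r$ and is zero for even $r$.
All differentials vanish rationally.
After localization at $p$, $d_r$ vanishes unless $r\equiv1\bmod(2p-2)$,
and $d_{2p-1}$ is a unit multiple of $\beta P^1$ (\cite{AH1,AH2,A}),
which in our notation is $\theta_p$.

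For $i=0,1$, no differential leaves $H^{N-i}(\Omega;\Z^w)=H_i(G)$,
and its $E_\infty$-term is the smallest piece of
the filtration of $K_i(I(C(X)))$.
Hence we get the following.

\begin{lem}\label{kernel}
For $i=0,1$, the kernel of $\ep_i$ consists of
the classes in $H^{N-i}(\Omega;\Z^w)$ killed by the differentials.
It is a torsion group, and it contains
$\theta_p(H^{N-i-2p+1}(\Omega;\Z^w))$ for every prime $p$.
\end{lem}

\section{Minimal actions with prescribed cohomology}

Throughout this section, $\Delta$ is a countable group containing $\Gamma$, and
$L$ is a finite connected simplicial complex
with a simplicial action of $\Gamma$ fixing a vertex $v_0$.
Simplices are regarded as subsets of the vertex set $L^0$.
After a barycentric subdivision, we may assume that
each simplex is fixed pointwise by its stabilizer.
Put $E=(\lvert L\rvert\times\tilde M)/\Gamma$.
The vertex $v_0$ gives a section of $E\to M$, and
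we let $\tilde H^*(E;\Lambda)$ be the kernel of the restriction to it.

\begin{df}
Let $X$ be a $\Delta$-space and let $f:\Omega(X)\to E$ be a map over $M$,
where $\Omega(X)$ is formed with the action of $\Gamma$.
We say that $f$ is faithful if the composition
\[
f^\sharp:\tilde H^{N-k}(E;A^w)\stackrel{f^*}{\longrightarrow}
H^{N-k}(\Omega(X);A^w)\cong H_k(\Gamma,C(X,A))\longrightarrow H_k(\Delta,C(X,A))
\]
is injective for every abelian group $A$ and every $0\leq k\leq N$.
\end{df}

The map $f^\sharp$ depends only on the homotopy class of $f$ over $M$.
If $\pi:X'\to X$ is equivariant,
then $(f\circ\Omega(\pi))^\sharp=\pi^*\circ f^\sharp$.
Our aim is to find a faithful map for a free minimal $\Delta$-space.

\subsection{Subshifts associated with a simplicial complex}

We let $\Gamma$ act on $(L^0)^\Gamma$ by
$(\gamma y)(\xi)=\gamma\cdot y(\gamma^{-1}\xi)$.

\begin{df}
Let $F\subset\Gamma$ be a finite set containing $e$.
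\begin{enumerate}
\item We say that $y,y'\in(L^0)^\Gamma$ are $F$-contiguous
if $y(\xi F)\cup y'(\xi F)$ is a simplex for every $\xi\in\Gamma$.
If in addition they differ at only finitely many points,
the passage from $y$ to $y'$ is called an $F$-move.
\item We let $Y_F$ be the closure of the set of all configurations
obtained from constant ones by finitely many $F$-moves.
\item We let $Y_\infty$ be the union of the full shifts $\sigma^\Gamma$
over all simplices $\sigma$ of $L$.
\end{enumerate}
\end{df}

These are $\Gamma$-spaces, and
$Y_\infty\subset Y_{F'}\subset Y_F$ whenever $F\subset F'$.
For $y\in Y_F$, each $y(\xi F)$ is a simplex.
The set $Y_F$ is closed under $F$-moves,
because a move applied to $y\in Y_F$ can be applied
to every point of $Y_F$ sufficiently close to $y$.

Choose a non-negative function $\phi\in C_c(\tilde M)$
whose translates sum to $1$, and let $F_0$ be the finite set of $\gamma$
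such that $\supp\phi$ meets $\gamma\supp\phi$.
From now on $F$ always contains $F_0$.
Then
\[
\ev[y,\omega]
=\Bigl[\,\sum_{\xi\in\Gamma}\phi(\xi^{-1}\omega)y(\xi),\ \omega\Bigr]
\]
defines a map $\ev:\Omega(Y_F)\to E$ over $M$.
The next lemma is the key observation.

\begin{lem}\label{fullshift}
For any $\Gamma$-module $\Lambda$ and $q\leq N$,
the map $\ev^*:H^q(E;\Lambda)\to H^q(\Omega(Y_\infty);\Lambda)$ is injective.
\end{lem}
\begin{proof}
Let $L'=\bigcup_\sigma\sigma^\Gamma\times\lvert\sigma\rvert
\subset Y_\infty\times\lvert L\rvert$ and $E'=(L'\times\tilde M)/\Gamma$.
The projection $g:E'\to E$ is linearly homotopic over $M$
to the composition of $E'\to\Omega(Y_\infty)$ and $\ev$.
So it suffices to show that
$g^*$ is bijective in degrees $q<N$ and injective in degree $N$.

Fix a simplex $\tau$ with stabilizer $\Gamma_\tau$ and a vertex $v\in\tau$.
The fibre of $L'$ over an interior point of $\tau$ is
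$Y^\tau=\bigcup_{\sigma\supset\tau}\sigma^\Gamma$.
Consider the maps $b:S\to L^0\setminus\{v\}$ such that
$S\subset\Gamma$ is finite and $b(S)\cup\tau$ is a simplex,
and let $\chi_b$ be the characteristic function of $\{y\in Y^\tau\mid y|S=b\}$.
These functions form a basis of $C(Y^\tau,\Z)$.
Indeed, for a finite set $S'$, extension by $v$ is a bijection
from the maps $b$ with $S\subset S'$ to the patterns of $Y^\tau$ on $S'$,
and the matrix of values of the $\chi_b$ on these patterns is unitriangular.
The group $\Gamma_\tau$ fixes $v$ and permutes the basis.
Being torsion free, it acts freely on the non-empty finite subsets of $\Gamma$.
Hence $C(Y^\tau,\Z)$ is the direct sum of the constants and
a free $\Z[\Gamma_\tau]$-module, and so
\[
C(Y^\tau,\Lambda)\cong\Lambda\oplus(\Z[\Gamma_\tau]\otimes A)
\]
for some abelian group $A$ with trivial action.
Since $\Gamma_\tau$ has finite index in $\Gamma$,
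\[
H^q(\Gamma_\tau,\Z[\Gamma_\tau]\otimes A)
=H^q_c(\tilde M;A)\cong H_{N-q}(\tilde M;A)=0\qquad(q<N).
\]
Thus $H^q(\Gamma_\tau,\Lambda)\to H^q(\Gamma_\tau,C(Y^\tau,\Lambda))$
is injective for all $q$ and bijective for $q<N$.

Filter $E$ and $E'$ by the skeleta of $L$.
On the relative cohomology of the $k$-th step,
$g^*$ is the direct sum of the maps above, shifted up by $k$ degrees,
over the orbits of $k$-simplices.
Induction on $k$ and the five lemma complete the proof.
\end{proof}

For a $\Gamma$-space $Y$, the coinduced $\Delta$-space is
\[
\hat Y=\{y:\Delta\to Y\mid
y(\eta\gamma)=\gamma^{-1}y(\eta)\text{ for all }\eta\in\Delta,\ \gamma\in\Gamma\},
\]
with the action by left translation.
It is a product of copies of $Y$ indexed by $\Delta/\Gamma$,
and $y\mapsto y(e)$ is $\Gamma$-equivariant.
For $\gamma\in\Delta\setminus\{e\}$ we put
\[
Q_\gamma=\{c\in\{0,1,2\}^\Delta\mid
c(\eta)\neq c(\eta\gamma)\text{ for all }\eta\in\Delta\}.
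\]
This is a non-empty $\Delta$-space under left translation,
and $\gamma$ has no fixed point in it.

\begin{df}
A basic system is a $\Delta$-space of the form $Z=Q\times\hat Y_F$,
where $Q$ is a finite product of spaces $Q_\gamma$ (repetitions are allowed).
We let $f_Z:\Omega(Z)\to E$ be the composition of
the map induced by $(c,y)\mapsto y(e)$ and $\ev$.
\end{df}

\begin{lem}\label{basic}
For any basic system $Z=Q\times\hat Y_F$, the map $f_Z$ is faithful.
\end{lem}
\begin{proof}
It suffices to treat the restriction of $f_Z$
to the suspension of $Q\times\hat Y_\infty$.

We first claim that, for $l=2,3$, there is
a $\Gamma$-invariant probability measure on $Q$
taking values in $\Z[1/l]$ on clopen sets.
We may assume $Q=Q_\gamma$.
If $\gamma$ has infinite order,
the configurations $c:\Delta\to\{0,\dots,l{-}1\}$
with $c(\eta\gamma)\equiv c(\eta)+1\bmod l$ form a product of $l$-point sets,
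and we take the uniform product measure.
If $\gamma$ has finite order, then
$\Gamma$ acts freely on $\Delta/\langle\gamma\rangle$,
and so it has a fixed point in $Q_\gamma$.
The claim follows.

Integration over $Q$ gives a $\Gamma$-homomorphism
$C(Q\times Y_\infty,A)\to C(Y_\infty,A)\otimes\Z[1/l]$
extending the canonical map on $C(Y_\infty,A)$.
Hence each element in the kernel of
\[
H_k(\Gamma,C(Y_\infty,A))\to H_k(\Gamma,C(Q\times Y_\infty,A))
\]
is annihilated by a power of $2$ and by a power of $3$.
So this map is injective.
By Lemma \ref{fullshift} and \eqref{PD},
$\tilde H^{N-k}(E;A^w)$ embeds in $H_k(\Gamma,C(Q\times Y_\infty,A))$.

Write $C(Y_\infty,\Z)=\Z\oplus\Lambda_0$, where $\Lambda_0$ consists of
the functions vanishing at the constant configuration $v_0$.
On this configuration $\ev$ is the section of $E$.
Therefore the image of $\tilde H^{N-k}(E;A^w)$ lies in
the summand $H_k(\Gamma,C(Q,A)\otimes\Lambda_0)$.
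Now $C(\hat Y_\infty,\Z)$ is the tensor product of
copies of $\Z\oplus\Lambda_0$ indexed by $\Delta/\Gamma$.
The terms with exactly one factor $\Lambda_0$ form a direct summand,
which is the module induced from $\Lambda_0$.
Thus the module induced from $C(Q,A)\otimes\Lambda_0$ is
a direct summand of $C(Q\times\hat Y_\infty,A)$,
and the conclusion follows from Shapiro's lemma.
\end{proof}

\subsection{Freeness and minimality}

We show that a prescribed pattern can be written into every orbit
without changing the homotopy class of $f_Z$.

\begin{lem}\label{pattern}
Let $y^*\in Y_F$, let $B\subset\Gamma$ be finite and let $v\in L^0$.
There is a finite sequence of $F$-moves leading from
the constant configuration $v$ to a configuration which agrees with $y^*$ on $B$.
\end{lem}
\begin{proof}
By the definition of $Y_F$, such a sequence exists for some vertex $v'$.
Let $B'\supset B$ be a finite set outside which these moves change nothing.
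Take an edge path $v=a_0,a_1,\dots,a_k=v'$ in $L$.
Put $S_k=B'F^{-1}F$ and $S_j=S_{j+1}F^{-1}F$ for $1\leq j<k$.
Starting from the constant $v$,
set the values on $S_j$ equal to $a_j$, successively for $j=1,\dots,k$.
Each step is an $F$-move,
because any translate $\xi F$ meeting $S_j$ carries
only the value $a_{j-1}$ before the $j$-th step.
At the end the configuration equals $v'$ on every $\xi F$ meeting $B'$,
and so the original moves can be applied.
\end{proof}

\begin{lem}\label{insert}
Let $Z$ be a basic system, let $U\subset Z$ be a non-empty open set and
let $\gamma_0\in\Delta\setminus\{e\}$.
There exist a basic system $Z'$ and
an equivariant continuous map $\pi:Z'\to Z$ with the following properties.
\begin{enumerate}
\item $\gamma_0$ has no fixed point in $Z'$.
\item The orbit of $\pi(z)$ meets $U$ for every $z\in Z'$.
\item $f_Z\circ\Omega(\pi)$ is homotopic to $f_{Z'}$ over $M$.
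\end{enumerate}
\end{lem}
\begin{proof}
Let $Z=Q\times\hat Y_F$ and take $(c^*,y^*)\in U$.
There are finite sets $B\subset\Delta$, $B_0\subset\Gamma$ and $T\subset\Delta$,
the elements of $T$ lying in distinct left cosets of $\Gamma$,
such that $U$ contains every $(c,y)$ satisfying
\[
c|B=c^*|B\quad\text{and}\quad y(t)|B_0=y^*(t)|B_0\quad\forall t\in T.
\]
For $t\in T$ and $v\in L^0$, Lemma \ref{pattern} yields
a sequence $y^{t,v}_0,\dots,y^{t,v}_n$ of configurations related by $F$-moves,
starting at the constant $v$ and ending at
a configuration equal to $y^*(t)$ on $B_0$.
By repeating terms, we may take $n$ independent of $t$ and $v$.
Choose a finite set $B_1\subset\Gamma$ containing $B_0\cup\{e\}$
outside which each $y^{t,v}_l$ equals $v$.
Put $B_2=B_1F^{-1}F$ and $F'=B_2F^{-1}F$.

For $y\in Y_{F'}$, let $\rho^t_l(y)$ be the configuration
which is equal to $y^{t,y(e)}_l$ on $B_2$ and to $y$ elsewhere.
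Then
\begin{equation}\label{moves}
y,\ \rho^t_0(y),\ \rho^t_1(y),\ \dots,\ \rho^t_n(y)
\end{equation}
is a sequence of $F$-moves.
For the first step, any $\xi F$ meeting $B_2$ is contained in $F'$,
and $y(F')$ is a simplex containing $y(e)$.
For the other steps, any $\xi F$ meeting $B_1$ is contained in $B_2$.

We also define a map $\rho:Q\to Q$, factor by factor.
Given $c\in Q_\gamma$, first replace $c$ on $B$ by
the corresponding component of $c^*$.
Then go through the points $\eta$ of $(B\gamma\cup B\gamma^{-1})\setminus B$
in a fixed order, and give $\eta$ the least value in $\{0,1,2\}$
different from the current values at $\eta\gamma$ and $\eta\gamma^{-1}$.
The result is in $Q_\gamma$.
Let $D\subset\Delta$ be a finite set containing $e$, $\gamma_0$, $TF'$ and
the sets $B\gamma^j$ for $\lvert j\rvert\leq2$ and all factors $Q_\gamma$ of $Q$.

Let $Q'$ be the product of $Q_\gamma$ over $\gamma\in DD^{-1}\setminus\{e\}$,
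and put $Z'=Q\times Q'\times\hat Y_{F'}$.
Then (1) holds.
Cover $Q'$ by clopen sets $V_1,\dots,V_k$,
each disjoint from its translates by $DD^{-1}\setminus\{e\}$.
Define inductively
\[
V_j'=V_j\setminus DD^{-1}(V_1'\cup\dots\cup V_{j-1}'),
\]
and let $V$ be the union of the $V_j'$.
Then $DD^{-1}V=Q'$, and
$V$ is disjoint from its translates by $DD^{-1}\setminus\{e\}$.
Hence, for $c'\in Q'$, the set $P(c')=\{\eta\in\Delta\mid\eta^{-1}c'\in V\}$
is non-empty and the sets $\eta D$, $\eta\in P(c')$, are mutually disjoint.

Let $z=(c,c',y)\in Z'$.
Let $\tilde c\in Q$ be obtained from $c$
by applying $\eta\rho\eta^{-1}$ for all $\eta\in P(c')$.
Let $y_l$ be obtained from $y$ by applying $\rho^t_l$ to the coordinate $y(\eta t)$,
for all $\eta\in P(c')$ and $t\in T$.
These operations do not interfere with each other,
because the sets $\eta D$, and hence the sets $\eta tF'$, are mutually disjoint.
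In particular, a translate of $F$ meeting $\eta tB_2$ meets no other such set.
It follows from \eqref{moves} that, in each coordinate,
consecutive terms of $y,y_0,\dots,y_n$ are $F$-contiguous.
Performing only finitely many of the operations
amounts to finitely many $F$-moves.
Since $Y_F$ is closed, we get $y_l\in\hat Y_F$.

The maps $z\mapsto\tilde c$ and $z\mapsto y_l$ are continuous and equivariant.
Set $\pi(z)=(\tilde c,y_n)$.
For $\eta\in P(c')$ we have $\eta^{-1}\pi(z)\in U$, which proves (2).
Finally, at each point of $\tilde M$,
$\ev$ maps two $F$-contiguous configurations into a common simplex.
So the maps $\Omega(Z')\to E$ defined by
consecutive terms of $y(e),y_0(e),\dots,y_n(e)$
are linearly homotopic over $M$, which proves (3).
\end{proof}

\begin{thm}\label{realize}
There exist a free minimal action of $\Delta$ on a Cantor set $X$ and
a faithful map $f:\Omega(X)\to E$.
\end{thm}
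\begin{proof}
Enumerate $\Delta\setminus\{e\}$ as $\gamma_1,\gamma_2,\dots$.
Starting from any basic system $Z_1$,
apply Lemma \ref{insert} to $Z_j$, $\gamma_j$ and
a non-empty clopen set $U_j\subset Z_j$ to get $\pi_j:Z_{j+1}\to Z_j$.
Each $Z_i$ has countably many clopen subsets.
We can therefore arrange that every clopen subset of every $Z_i$
is considered at some stage $j\geq i$,
and that $U_j$ is then its preimage in $Z_j$ unless this preimage is empty.
Let $X$ be the inverse limit.

By (1), the action on $X$ is free.
A non-empty clopen subset of $X$ is the preimage of a clopen subset of some $Z_i$,
and hence of some $U_j$.
By (2), it meets every orbit.
Thus the action is minimal, and $X$ is a Cantor set because $\Delta$ is infinite.

Let $f$ be the composition of $\Omega(X)\to\Omega(Z_1)$ and $f_{Z_1}$.
The group $H_k(\Delta,C(X,A))$ is the direct limit of $H_k(\Delta,C(Z_j,A))$.
If $f^\sharp(x)=0$, then (3) implies $f_{Z_j}^\sharp(x)=0$ for some $j$,
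and so $x=0$ by Lemma \ref{basic}.
\end{proof}

\section{Kernels of the comparison maps}

Throughout this section we let $i\in\{0,1\}$ and $n=N-i$.

\begin{df}
We say that $M$ satisfies condition $(\mathrm{C}_i)$
if one of the following holds.
\begin{enumerate}
\item $n\leq3$.
\item $n=4$ and $M$ is pin$^c$.
\item $n=5$ and $M$ is spin$^c$.
\end{enumerate}
\end{df}

\subsection{Injectivity}

In the next theorem the action need not be free or minimal.

\begin{thm}\label{inj}
Suppose that $\Gamma$ embeds coarsely into a Hilbert space.
Let $X$ be a $\Gamma$-space and let $G=\Gamma\ltimes X$.
\begin{enumerate}
\item If $M$ satisfies $(\mathrm{C}_i)$, then $\Phi_i$ is injective.
\item In any case, $\ker\Phi_i$ is a torsion group,
and it has no element of order $p$ for an odd prime $p$ with $n<2p+2$.
\end{enumerate}
\end{thm}
\begin{proof}
Since $\alpha$ is injective,
Proposition \ref{edge} gives $\ker\Phi_i=\ker\ep_i$.
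By Lemma \ref{kernel}, we have to examine
the differentials ending in $H^n(\Omega;\Z^w)$.

(1) For $n\leq2$ there are none.
For $n=3$ the only one is $x\mapsto W_3x$ on $H^0(\Omega;\Z^w)$,
by Lemma \ref{theta} (1).
On the clopen subset of $\Omega$ where $x$ is not zero,
the sign of $x$ gives a lift to the orientation cover of $M$.
This cover is a closed orientable manifold of dimension at most four,
and so it is spin$^c$ (\cite{HH}).
Hence $W_3x=0$.
For $n=4$ the only differential is $x\mapsto W_3x$ on $H^1(\Omega;\Z^w)$,
which is zero by assumption.
For $n=5$ we have $d_3(x)=W_1x^2+W_3x=0$ on $H^2(\Omega;\Z^w)$.
It remains to consider $d_5$ on $H^0(\Omega;\Z^w)$.
As $\nu$ is spin$^c$, its pull-back to any clopen subset of $\Omega$
has a Thom class in $K$-theory.
Therefore all of $H^0(\Omega;\Z^w)$ survives, and $d_5=0$.

(2) The kernel is torsion by Lemma \ref{kernel}.
Localize at $p$.
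Since $n\leq2p+1<4p-3$, only $d_{2p-1}$ can contribute.
It starts in degree $n-2p+1\leq2$, and is zero by Lemma \ref{theta} (2).
\end{proof}

\subsection{Non-injectivity}

\begin{thm}\label{noninj}
Let $\Delta$ be a countable group containing $\Gamma$ and let $p$ be a prime.
Suppose that either $n\geq2p+2$, or
$p=2$ and $M$ does not satisfy $(\mathrm{C}_i)$.
Then there exists a free minimal action of $\Delta$ on a Cantor set $X$
such that the kernel of
\[
\Phi_i:H_i(\Delta\ltimes X)\to K_i(C(X)\rtimes_r\Delta)
\]
contains an element of order $p$.
\end{thm}
\begin{proof}
It suffices to find a complex $L$ as in Section 4 and
$x\in\tilde H^{n-2p+1}(E;\Z^w)$ such that $\theta_p(x)\neq0$.
Indeed, let $X$ and $f$ be as in Theorem \ref{realize}.
By naturality $\theta_p(x)$ is in $\tilde H^n(E;\Z^w)$,
and so $f^\sharp(\theta_p(x))\in H_i(\Delta\ltimes X)$ has order $p$.
It is the image of $\theta_p(f^*x)\in H_i(\Gamma\ltimes X)$,
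which is annihilated by $\Phi_i$
by Lemma \ref{kernel} and Proposition \ref{edge}.

Suppose first that $n\geq2p+2$.
Let $a,b$ be the standard basis of $H^1(B(\Z/p)^2;\Z/p)$ and
let $a',b'$ be their mod $p$ Bocksteins.
Put $x_0=\beta(ab)$.
Then $\bar x_0=a'b-ab'$ and $P^1\bar x_0=a'^pb-ab'^p$,
also when $p=2$.
The reduction of $\beta P^1\bar x_0$ is $a'^pb'-a'b'^p$,
which is not zero on the $(2p{+}2)$-skeleton.
Suspending this skeleton $n-2p-2$ times,
we get a finite connected simplicial complex $L_0$ and
a class $x_1\in H^{n-2p+1}(L_0;\Z)$ with $\beta P^1\bar x_1\neq0$.
Let $L=L_0\vee L_0$ with wedge point $v_0$,
where $\gamma$ acts by exchanging the two copies if $w(\gamma)=-1$ and
trivially otherwise.
If $M'$ is the orientation double cover of $M$, then
\[
\tilde H^*(E;\Z^w)=H^*(M'\times L_0,M'\times\{v_0\};\Z).
\]
Let $x$ be the pull-back of $x_1$.
The restriction of $\theta_p(x)$ to a copy of $L_0$ in a fibre of $E$ is
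$\pm\beta P^1\bar x_1\neq0$.

Two cases remain, both with $p=2$.
Suppose that $n=4$ and $W_3\neq0$.
Let $L$ be the circle $\R\cup\{\infty\}$,
on which $\gamma$ acts by multiplication by $w(\gamma)$, and let $v_0=\infty$.
Let $x\in\tilde H^1(E;\Z^w)$ be the Thom class.
By Lemma \ref{theta} (1) and the Thom isomorphism, $\theta_2(x)=W_3x\neq0$.

Suppose that $n=5$ and that $W_1$ or $W_3$ is not zero.
Let $L$ be the complex projective plane,
on which $\gamma$ acts by complex conjugation if $w(\gamma)=-1$ and
trivially otherwise.
Triangulate it equivariantly, with a real point as the vertex $v_0$.
The tautological line bundle gives a real plane bundle on $E$
with orientation character $w$.
Let $x\in H^2(E;\Z^w)$ be its Euler class.
Over the section defined by $v_0$ the bundle has a nowhere vanishing section,
and so $x\in\tilde H^2(E;\Z^w)$.
The classes $1,x,x^2$ restrict to a basis of the cohomology of the fibre.
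By the Leray-Hirsch theorem,
\[
H^5(E;\Z^w)=H^5(M;\Z^w)\oplus H^3(M;\Z)x\oplus H^1(M;\Z^w)x^2.
\]
Hence $\theta_2(x)=W_3x+W_1x^2\neq0$.
\end{proof}

\begin{rem}
Taking $M=\T^6$ or $\T^7$, we see that
every countable group containing $\Z^6$ (resp.\ $\Z^7$) has
a free minimal action for which $\Phi_0$ (resp.\ $\Phi_1$) is not injective.
For example, both statements apply to
$\Z\wr\Z$, $SL_6(\Z)$ and Thompson's groups.
\end{rem}

\subsection{Conclusions}

We first answer the questions of \cite{M1} for $\Z^N$.

\begin{cor}\label{ZN}
Consider the class of free minimal actions of $\Z^N$ on Cantor sets.
\begin{enumerate}
\item $\Phi_0$ is injective for all of them if and only if $N\leq5$.
\item $\Phi_1$ is injective for all of them if and only if $N\leq6$.
\item The range of $\Phi_1$ is a direct summand of $K_1(C^*_r(G))$
for all of them if and only if $N\leq4$.
\end{enumerate}
\end{cor}
\begin{proof}
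Since $\T^N$ is spin$^c$,
(1) and (2) follow from Theorem \ref{inj} and \ref{noninj}.

For (3), we may take $\nu$ trivial.
As $\alpha$ is bijective, $K_1(C^*_r(G))$ is identified with $K^{N-1}(\Omega)$,
and $\Ima\Phi_1$ with the subgroup of filtration $N-1$.
For $N\leq2$ this is the whole group.
For $N=3$ the quotient is $H^0(\Omega;\Z)$, which lifts by trivial bundles.
For $N=4$ the quotient is $H^1(\Omega;\Z)=[\Omega,\T]$,
which lifts by regarding maps to $\T$ as unitaries.

Let $N=5$.
Apply Theorem \ref{realize} to $\Delta=\Gamma$ and
$L=\R P^4$ with the trivial action,
and let $g:\Omega\to L$ be the resulting map.
The group $\tilde K^0(L)$ is cyclic of order four.
The edge map sends the generator $c$ of $H^4(L;\Z)\cong\Z/2$
to twice a generator.
Hence $k=\Phi_1(g^*c)$ is divisible by two in $K_1(C^*_r(G))$.
Faithfulness with $A=\Z/2$ shows that $g^*c$ is not divisible by two in $H_1(G)$.
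By (2), $k\notin2\Ima\Phi_1$, and so $\Ima\Phi_1$ is not a direct summand.

To pass from $N$ to $N+1$, take the product with the $3$-adic odometer.
By the K\"unneth formulas (see \cite{M2} for homology),
the new $K_1$-group is
$(K_1(C^*_r(G))\otimes\Z[1/3])\oplus K_0(C^*_r(G))$ and
the new range is $(\Ima\Phi_1\otimes\Z[1/3])\oplus\Ima\Phi_0$.
The element $k\otimes1$ is again divisible by two in the former
but not in the latter.
\end{proof}

Every poly-$\Z$ group is the fundamental group of
a closed smooth aspherical manifold
whose dimension is its Hirsch length (\cite{AJ}).
In this larger class injectivity fails two dimensions earlier.

\begin{cor}\label{polyZ}
The map $\Phi_i$ is injective for all free minimal Cantor actions
of all poly-$\Z$ groups of Hirsch length $N$ if and only if $N\leq3+i$.
\end{cor}
\begin{proof}
The `if' part is contained in Theorem \ref{inj}.
For $j=1,\dots,4$, let $s_j$ be the isometry of $\R^4$
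which adds $1/2$ to the $j$-th coordinate and, if $j\leq3$,
changes the sign of the next one.
Then $s_js_{j+1}s_j^{-1}=s_{j+1}^{-1}$, the other pairs commute,
and the $s_j$ generate a poly-$\Z$ group.
The quotient $M_0$ is a real Bott manifold.
Its mod $2$ cohomology is generated by $a_1,\dots,a_4$ of degree one
with relations $a_1^2=0$ and $a_j^2=a_{j-1}a_j$ for $j\geq2$,
and the square-free monomials form a basis (\cite{KM}).
Its total Stiefel-Whitney class is $(1+a_1)(1+a_2)(1+a_3)$.
Therefore
\[
\Sq^1w_2=\Sq^1(a_1a_2+a_1a_3+a_2a_3)=a_1a_2a_3\neq0.
\]
Hence $M_0\times\T^{N-4}$ is not pin$^c$,
and Theorem \ref{noninj} applies for $N\geq4+i$.
\end{proof}

\begin{cor}
Every finite abelian group $A$ embeds in $\ker\Phi_0$
for some free minimal action of some $\Z^N$ on a Cantor set.
\end{cor}
\begin{proof}
A sufficiently high suspension of a mod $p^k$ Moore space has
a self-map of positive degree inducing an isomorphism in $K$-theory (\cite{HS}).
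Its mapping cone has trivial reduced $K$-theory,
and its cohomology in the top dimension is $\Z/p^k$.
Taking suspensions and wedges, we get a finite connected complex $L$,
of dimension $N$ say, with $\tilde K^*(L)=0$ and $H^N(L;\Z)=A$.
Apply Theorem \ref{realize} to $\Delta=\Gamma=\Z^N$ acting trivially on $L$.
Then $A$ embeds in $H_0(G)$,
and $\ep_0$ vanishes on it by naturality of the edge map.
\end{proof}

Finally we translate the failure of injectivity
into the language of topological full groups
(compare \cite[Remark 6.13]{M1}).

\begin{cor}\label{dyn}
Let $\Delta$ be a countable amenable group containing $\Gamma$.
\begin{enumerate}
\item If $M$ does not satisfy $(\mathrm{C}_0)$, then
there are a free minimal action of $\Delta$ on a Cantor set and
clopen sets $U,V$ such that
$1_U$ and $1_V$ are unitarily equivalent in $C^*_r(G)$,
but no element of $[[G]]$ maps $U$ onto $V$.
\item If $M$ does not satisfy $(\mathrm{C}_1)$, then
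there are a free minimal action of $\Delta$ on a Cantor set and
an element of $[[G]]$ whose unitary is homotopic to $1$ in $C^*_r(G)$,
but which is not a product of elements of finite order in $[[G]]$.
\end{enumerate}
\end{cor}
\begin{proof}
Take the action given by Theorem \ref{noninj} and
a non-zero element $h\in\ker\Phi_i$.
The groupoid $G$ is almost finite by \cite{GL},
and so $C^*_r(G)$ has stable rank one by \cite{Su}.
Consequently projections with the same $K_0$-class are unitarily equivalent,
and unitaries with trivial $K_1$-class are homotopic to $1$ (\cite{R1,R2}).

(1) Let $U$ be a non-empty proper clopen set and
choose $g\in C(X,\Z)$ with $[g]=[1_U]+h$.
Every invariant probability measure $\mu$ comes from a trace on $C^*_r(G)$,
and so $\int g\,d\mu=\mu(U)\in(0,1)$.
As in the proof of \cite[Lemma 6.7]{M1},
there is an elementary subgroupoid $K\subset G$ such that
$0<\sum_{y\in K(x)}g(y)<\lvert K(x)\rvert$ for all $x\in X$.
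Choose a clopen set $V$ containing exactly this number of points
from each $K$-orbit.
Then $[1_V]=[1_U]+h$.
Thus $1_U$ and $1_V$ have the same class in $K_0(C^*_r(G))$
but not in $H_0(G)$.

(2) By \cite[Theorem 7.5]{M1}, $h$ is the index of an element of $[[G]]$.
Its unitary has $K_1$-class $\Phi_1(h)=0$.
On the other hand, the index map vanishes on elements of finite order
by \cite[Lemma 7.7]{M1}.
\end{proof}

\end{document}
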